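\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage[body={6.6in, 9.2in},left=1in, top=1.2in]{geometry}
\usepackage[parfill]{parskip}

\def\gr{\operatorname{gr}}
\def\Ker{\operatorname{Ker}}
\def\GL{\operatorname{GL}}
\def\lev{\operatorname{lev}}
\def\cl{\operatorname{cl}}
\def\td{\operatorname{td}}
\def\Spec{\operatorname{Spec}}
\def\Lie{\operatorname{Lie}}
\def\Qbar{\overline{\mathbb Q}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}

\begin{center}
{\bf \LARGE Rigid supermanifolds with given reduction}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\bigskip

\begin{abstract}
We prove that a projective manifold of dimension at least two is the reduction of a rigid complex supermanifold if and only if it is defined over a number field. More generally, we show that every algebraic family of such manifolds defined over $\Qbar$ is, near any point of its base, the underlying family of a Kuranishi family of supermanifolds.
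\end{abstract}

\section{Introduction}

By a theorem of Bott \cite{Bott}, flag manifolds are rigid. A supermanifold need not inherit this property from its reduction, as the examples of $\mathbb{CP}^{1|m}$, $m\geq 4$, and $\mathbf{Gr}_{2|2,1|1}$ show, see \cite{Vaintrob,BunOni}. Onishchik \cite{onirig} proved that $H^1(\mathcal M_0,\mathcal T)=\{0\}$ for the super-grassmannians $\mathcal M$ of generic type outside a short list. Vishnyakova \cite{Vi} extended this to flag supermanifolds of generic type under similar restrictions. The tangent cohomology of further non-split supermanifolds, among them the $\Pi$-symmetric super-grassmannians, was computed in \cite{OniCot}. In all these cases the reduction is a flag manifold, and the computation rests on the Borel--Weil--Bott theorem. This leaves open how large the class of rigid supermanifolds is, and in particular which manifolds occur as their reductions.

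In this paper we answer the last question for all projective manifolds (Theorem \ref{thm rigid}).
\begin{quote}
{\it A connected projective manifold is the reduction of a rigid supermanifold if and only if it is defined over a number field and is not a curve of positive genus. In this case the supermanifold can be chosen with $H^1(\mathcal M_0,\mathcal T)=\{0\}$.}
\end{quote}
Thus there are rigid supermanifolds over every K3 surface, every abelian variety of dimension at least two and every product of two curves, provided it is defined over $\Qbar$, although all these manifolds have moduli. For an arbitrary projective manifold $M$ of dimension at least two we show that the least possible value of $\dim H^1(M,\mathcal T)$ is the least transcendence degree of a field of definition of $M$ (Theorem \ref{thm td}). Both results follow from a realization theorem (Theorem \ref{thm Kuranishi}).
\begin{quote}
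{\it Every smooth projective family over $\Qbar$ with connected fibers of dimension at least two is, near any complex point of its base, the underlying family of a Kuranishi family of supermanifolds. The base may be singular and non-reduced.}
\end{quote}

That rigid objects are defined over number fields is a well known principle, see \cite{Peters}. The model for a converse is Belyi's theorem \cite{Belyi}. Versions of it in higher dimension, in terms of branched coverings or Lefschetz pencils, were obtained in \cite{Paranjape,GD,Jav}. The encoding of equations by incidence relations goes back to von Staudt and Mn\"ev \cite{Mnev}. Vakil \cite{Vakil} used it to realize all singularities defined over $\mathbb Z$, up to smooth factors, in many moduli spaces. In our theorem the underlying family is prescribed and no smooth factor appears. The idea of producing a non-split supermanifold from a homological vector field and a class in $H^1$ is due to Onishchik \cite{OniConstr}. We use it in the form of a quotient by a free odd action, as in the description of $\Pi$-projective superspaces in \cite{Kwok}.

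The supermanifold $\mathcal M$ will be the quotient of a split supermanifold by a nowhere vanishing odd vector field $Q$ with $Q^2=0$. The odd coordinates are sections of powers of a very ample line bundle. We choose these powers so that, by Serre's vanishing theorem, only an explicit list of monomial vector fields contributes to $H^1(M,\mathcal T)$. For the fields in this list, the equation $Q^2=0$ reproduces the equations of the given family. A second group of coordinates destroys all infinitesimal diagonal symmetries of $Q$, which would otherwise give deformations parametrized by $H^1$ of the structure sheaf of $M$. The resulting odd dimension is very large, and we make no attempt to minimize it.

\section{Main definitions}

\subsection{Supermanifolds}

Supermanifolds are complex-analytic, see \cite{Man}. For a supermanifold $\mathcal M$ with reduction $\mathcal M_0=M$ we write $\mathcal O$ and $\mathcal T$ for its structure sheaf and tangent sheaf. The corresponding sheaves of $M$ are $\mathcal F$ and $\Theta$. If $\mathcal M=(M,\bigwedge\mathcal E)$ is split, then $\mathcal T=\bigoplus_{p\geq-1}\mathcal T_p$, and there are exact sequences of locally free $\mathcal F$-modules
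\begin{equation}\label{eq T_p}
0\to\mathcal E^*\otimes\bigwedge^{p+1}\mathcal E\to\mathcal T_p\to\Theta\otimes\bigwedge^p\mathcal E\to0,
\end{equation}
see \cite[Section 2.2]{Vi}. The retract of $\mathcal M$ is denoted by $\gr\mathcal M$.

\subsection{Deformations}

A compact supermanifold is called {\it rigid} if, in every deformation of it over a complex manifold, all nearby fibers are isomorphic to it. Setting the odd coordinates equal to zero in a family of supermanifolds over an ordinary base, we get its {\it underlying family}.

\begin{theorem}\cite{Vaintrob,FS}\label{thm Vaintrob}
A compact supermanifold $\mathcal M$ has a semiuniversal deformation over a germ of a complex superspace. The Kodaira--Spencer map identifies the tangent space of this germ with $H^1(\mathcal M_0,\mathcal T)$.
\end{theorem}

This deformation is the {\it Kuranishi family}, and its base is the {\it Kuranishi space}. In particular $H^1(\mathcal M_0,\mathcal T)=\{0\}$ implies rigidity. We also use the usual \v Cech description of deformations over local Artin algebras. The obstruction to extending a deformation along a small extension lies in $H^2(\mathcal M_0,\mathcal T_{\bar0})$, and two extensions differ by a class in $H^1(\mathcal M_0,\mathcal T_{\bar0})$.

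\section{Supermanifold associated to a homological vector field}\label{sec Q}

\subsection{Weights and twists}

Let $M\subset\mathbb{CP}^N$ be a connected projective manifold with $\dim M\geq2$. Let $L$ be the hyperplane bundle and $x_0,\ldots,x_N\in H^0(M,L)$ the coordinates. We put $\mathcal V=(L^{-3})^{\oplus(N+1)}$ and denote by $\mathcal K$ the kernel of the surjection $(x_0^3,\ldots,x_N^3):\mathcal V\to\mathcal F$. Since $\dim M\geq2$, Serre's vanishing theorem and Serre duality give an integer $C\geq6$ such that
\begin{equation}\label{eq C}
H^1(M,\mathcal G\otimes L^k)=\{0\}\quad\text{for }|k|>C
\end{equation}
whenever $\mathcal G$ is one of the finitely many sheaves $\bigwedge^l\mathcal K$, $\mathcal K^*\otimes\bigwedge^l\mathcal K$, $\Theta\otimes\bigwedge^l\mathcal K$. The constant $C$ is fixed before all the choices made below.

Take a finite set $\Lambda$ and positive integers $f$ and $a(g)$, $g\in\Lambda$. We put
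$$
\widehat{\mathcal O}=\bigwedge\Big(\mathcal V\otimes L^{-f}\oplus\bigoplus_{g\in\Lambda}L^{-a(g)}\Big),\qquad
\mathcal R=\bigoplus_{n\in\mathbb Z}\widehat{\mathcal O}\otimes L^{-nf}.
$$
Local coordinates $z_i$ on $M$ and a trivialization of $L$ give odd generators $\theta_0,\ldots,\theta_N$ and $g\in\Lambda$ of $\widehat{\mathcal O}$, and an even generator $u$ of $L^{-f}$. Locally $\mathcal R=\widehat{\mathcal O}[u,u^{-1}]$. For $n\geq0$ let $\mathcal D^n$ be the sheaf of derivations of $\mathcal R$ of degree $n$ in $u$. We also put $\mathcal D^{-1}=\widehat{\mathcal O}\,\partial_u$.

A {\it monomial} $\mu$ is a product of distinct odd generators and a non-negative power of $u$. Its {\it weight} $a(\mu)$ is defined additively, with $a(u)=a(\theta_j)=f$. The sheaves $\mathcal D^n$ are locally spanned over $\mathcal F$ by {\it monomial fields} $\mu\partial_w$, where $w$ is one of $z_i,u,\theta_j,g$. The weight of $\mu\partial_w$ is $a(\mu)-a(w)$, where $a(z_i)=0$. Its {\it twist} is the integer
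$$
-(\text{weight})-3\,(\text{degree in the }\theta_j),
$$
where $\partial_{\theta_j}$ has degree $-1$. Weight and twist define global gradings of $\mathcal D^n$. If $w\neq z_i$, a monomial field of twist $k$ spans a line bundle isomorphic to $L^k$.

\begin{definition}
An odd section $Q$ of $\mathcal D^1$ is called admissible if $Q^2=0$ and
$$
Q=Q_0+\sum_{g\in\Lambda}q_g\partial_g,\qquad Q_0=u\sum_jx_j^3\partial_{\theta_j},
$$
where every monomial of $q_g$ contains at least two elements of $\Lambda$, and all terms of $Q$ have weight in $[-3,0]$.
\end{definition}

\subsection{A resolution of the tangent sheaf}

Let $Q$ be admissible. We put $\mathcal O=\Ker(Q|_{\widehat{\mathcal O}})$ and $d=[Q,\cdot\,]$, and consider the complex
$$
\mathcal D:\qquad\mathcal D^{-1}\to\mathcal D^0\to\mathcal D^1\to\mathcal D^2\to\mathcal D^3.
$$

\begin{lemma}\label{lem resolution}
The ringed space $\mathcal M=(M,\mathcal O)$ is a supermanifold with reduction $M$. The complex $\mathcal D$ is exact in degrees $-1,1,2$, and restriction to $\mathcal O$ gives $\mathcal H^0(\mathcal D)\simeq\mathcal T$. Hence $\mathbb H^i(M,\mathcal D)\simeq H^i(M,\mathcal T)$ for $i\leq2$.
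\end{lemma}

\noindent{\it Proof.} On the set $x_j\neq0$ put $\vartheta=\theta_j/x_j^3$, so that $Q\vartheta=u$. For $b\in\widehat{\mathcal O}$ the function $\bar b=b-\vartheta u^{-1}Qb$ is annihilated by $Q$. The functions $\vartheta$, $\bar\theta_l$ ($l\neq j$) and $\bar g$ form a system of odd coordinates, in which $Q=u\partial_\vartheta$. So $\mathcal O$ is the Grassmann algebra over $\mathcal F$ in the $\bar\theta_l$ and $\bar g$.

For a derivation $D$ we have $d(\vartheta u^{-1}D)+\vartheta u^{-1}dD=D$. This gives exactness in positive degrees. If $D\in\mathcal D^0$ and $dD=0$, then $D$ preserves $\mathcal O$. Every local vector field on $\mathcal M$ arises in this way: extend it by $D\vartheta=Du=0$. Finally, for homogeneous $b\in\widehat{\mathcal O}$,
\begin{equation}\label{eq d(b)}
d(b\partial_u)=Q(b)\partial_u-(-1)^{|b|}b\,u^{-1}Q .
\end{equation}
Hence $d$ is injective on $\mathcal D^{-1}$, and its image annihilates $\mathcal O$. Conversely, let $dD=0$ and $D|_{\mathcal O}=0$. Then $D$ is a combination of $\partial_\vartheta=u^{-1}Q$ and $u\partial_u$. Subtracting a field (\ref{eq d(b)}), we may assume $D=c\,u\partial_u$, and then $dD=0$ forces $c=0$. $\square$

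A monomial field in $\mathcal D$ is called {\it resonant} if its weight lies in $[-C,C]$. Let $\mathcal D_{\rm res}$ be the span of the resonant fields.

\begin{lemma}\label{lem far}
Assume that all resonant fields have weight in $[-3,0]$. Then $\mathcal D_{\rm res}$ is a direct summand of the complex $\mathcal D$, and $\mathbb H^1(M,\mathcal D_{\rm res})=\mathbb H^1(M,\mathcal D)$.
\end{lemma}

\noindent{\it Proof.} Let $\mathcal D'$ be the span of the other monomial fields. The differential lowers weights by at most $3$ and does not raise them. As $C\geq6$, we get $\mathcal D=\mathcal D_{\rm res}\oplus\mathcal D'$ as complexes.

Filter $\mathcal D'$ by the degree in the generators from $\Lambda$. The field $Q-Q_0$ raises this degree, so the associated graded complex has differential $[Q_0,\cdot\,]$, which preserves weights. The field $Q_0$ is admissible and defines the split supermanifold with
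$$
\mathcal E=\mathcal K\otimes L^{-f}\oplus\bigoplus_gL^{-a(g)}.
$$
By Lemma \ref{lem resolution}, the group $\mathbb H^1$ of the graded complex is the sum over $|k|>C$ of the groups $H^1$ of the weight $k$ parts of the tangent sheaf of this supermanifold. By (\ref{eq T_p}) the weight $k$ part is an extension of sums of sheaves $\mathcal G\otimes L^{-k}$ with $\mathcal G$ as in (\ref{eq C}). Therefore $\mathbb H^1(M,\mathcal D')=\{0\}$. $\square$

\section{Graph associated to a family of projective manifolds}\label{sec graph}

In Sections \ref{sec graph}--\ref{sec Kuranishi} we fix a smooth projective morphism $p:Y\to S$ of schemes of finite type over $\Qbar$ and a point $o\in S(\mathbb C)$. We assume that $M=p^{-1}(o)$ is connected and $\dim M\geq2$. The complexifications are denoted by the same letters.

After shrinking $S$ and applying a Veronese embedding, $S$ is affine and $Y\subset\mathbb P^N\times S$ is cut out, as a scheme, by quadrics. All this is defined over a number field. Let $t=(t_1,t_2,\ldots)$ generate the coordinate ring of this model of $S$ as a $\mathbb Q$-algebra. Then the equations $P_\nu(t)=0$ of $S$ and the quadrics $q_\nu(t;x,x)=0$ can be written with integer coefficients. Over $\mathbb C$ they define the disjoint union of $Y$ and its conjugates. Consider the system
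\begin{equation}\label{eq system}
P_\nu(t)=0,\qquad q_\nu(t;x',x)=0,\qquad x'_jx_l=x'_lx_j,\qquad x''_jx'_l=x''_lx'_j ,
\end{equation}
where $q_\nu$ is taken bilinear. Let $Z$ be the open subscheme of its solution scheme where $x,x',x''\neq0$ and $(t,[x])\in Y$. Then $Z\to Y$ is a principal $(\mathbb C^*)^3$-bundle.

We will encode (\ref{eq system}) in a finite directed graph $\Gamma$. Each vertex $v$ has a {\it level} $\lev v\in\{0,1,2\}$ and a {\it class} $\cl v\in\{0,1,2,3\}$, and each edge lowers the level by one. We put $\delta(v,v')=\cl v-\cl v'$. Some edges are called {\it normalizing}. Some pairs $(\alpha,\gamma)$ of vertices joined by a path of length two are {\it marked}, and a marked pair is either {\it ordinary} or {\it special}. To each edge $(v,v')$ we attach an unknown $c_{vv'}$, and to each marked pair the sum over all paths
$$
P_{\alpha\gamma}=\sum_\beta c_{\alpha\beta}c_{\beta\gamma}.
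$$

\begin{proposition}\label{prop graph}
There is a graph $\Gamma$ with the following properties.
\begin{enumerate}
\item We have $\delta\in\{0,1,2\}$ on edges and on ordinary pairs. There are $N+1$ special pairs, indexed by $j=0,\ldots,N$, and $\delta=3$ on them.
\item The normalizing edges form four trees, whose vertex sets are the four classes.
\item The equations $c_{vv'}=1$ for normalizing edges and $P_{\alpha\gamma}=0$ for ordinary pairs define a scheme isomorphic to the solution scheme of (\ref{eq system}). On it, $c_{vv'}$ is a polynomial in $t,x,x',x''$ that is homogeneous of degree $\delta(v,v')$ in $(x,x',x'')$. For the $j$-th special pair $P_{\alpha\gamma}=-x_jx'_jx''_j$.
\item The variables $t_i$, $x_j$, $x'_j$, $x''_j$ are the unknowns of edges joining the classes $(0,0)$, $(1,0)$, $(2,1)$, $(3,2)$, respectively.
\item There are vertices $v_0,v_1,v_2$ without outgoing edges, with $(\lev,\cl)=(0,0)$, $(0,1)$, $(1,0)$, respectively.
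\end{enumerate}
\end{proposition}

\noindent{\it Proof.} {\bf Step 1. Elementary equations.} Give $t_i,x_j,x'_j,x''_j$ the {\it types} $(0,0)$, $(1,0)$, $(2,1)$, $(3,2)$. A product of factors of types $(i,j)$ and $(j,l)$ has type $(i,l)$, and the constant $1$ may have any type $(i,i)$. Write each equation of (\ref{eq system}) as an equality of two non-empty sums of monomials with coefficients $1$. Introduce a new variable for each partial product and partial sum; in particular $x''_jx'_j$ is a variable. We get an equivalent system of equations $w=w'w''$ and $w=w'+w''$ between variables and constants $1$. All types $(i,j)$ in it satisfy $0\leq i-j\leq2$.

{\bf Step 2. Rows, columns and tests.} We call the vertices of level $2$ {\it rows}, those of level $1$ {\it columns}, and the edges between them {\it entries}. A missing entry counts as $0$. For each class $i$ take a reference row $\alpha^i$ and a reference column $\beta^i$. Every column $\beta$ of class $i$ introduced below gets a normalizing entry $(\alpha^i,\beta)$, and every row $\alpha$ of class $i$ gets a normalizing entry $(\alpha,\beta^i)$. This includes the entry $(\alpha^i,\beta^i)$.

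To {\it test} a square submatrix means the following. We add a vertex $\gamma$ of level $0$, of the same class as the last column of the submatrix. We join all columns of the submatrix to $\gamma$ and declare the edge from the last column normalizing. For all rows $\alpha$ of the submatrix we mark $(\alpha,\gamma)$ as ordinary. If the submatrix has the form
$$
\begin{pmatrix}E&X\\ X'&w\end{pmatrix},
$$
where $E$ is an identity matrix and $w$ is a single entry, then the new equations say exactly that the new unknowns form the vector $(-X,1)$ and that $w=X'X$.

{\bf Step 3. The blocks.} For each variable $w$ of type $(i,j)$ add a row $\alpha_w$ of class $i$, a column $\beta_w$ of class $j$ and the entry $(\alpha_w,\beta_w)$. Its unknown will be $w$. For each equation $w=w'w''$, each equation $w=w'+w''$ and each $j=0,\ldots,N$ add a block of new rows and columns, with entries in the non-zero positions of
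\begin{equation}\label{eq blocks}
\begin{pmatrix}1&w''\\ w'&w\end{pmatrix},\qquad
\begin{pmatrix}1&0&1\\0&1&1\\ w'&w''&w\end{pmatrix},\qquad
\begin{pmatrix}1&x_j\\ x''_jx'_j&0\end{pmatrix},
\end{equation}
respectively. The classes are chosen so that an entry of type $(i,j)$ stands in a row of class $i$ and a column of class $j$.

We now force each entry $(\alpha,\beta)$ of a block to have the displayed value. Suppose that this value is a variable $w$ of type $(i,j)$. Add the entry $(\alpha_w,\beta)$. Test the submatrix with rows $\alpha^j,\alpha_w$ and columns $\beta_w,\beta$, and the submatrix with rows $\alpha_w,\alpha$ and columns $\beta^i,\beta$. These tests give $c_{\alpha_w\beta}=w$ and $c_{\alpha\beta}=c_{\alpha_w\beta}$. If the value is the constant $1$ of type $(i,i)$, test the submatrix with rows $\alpha^i,\alpha$ and columns $\beta^i,\beta$.

Next test all blocks (\ref{eq blocks}). For the first two kinds this imposes the equations of Step 1. For the third kind we declare the pair formed by the second row special instead of ordinary, so that it imposes no equation. Its sum is $-x_jx'_jx''_j$. Finally add vertices $v_0,v_1,v_2$, each attached by one normalizing edge, from $\beta^0$, $\beta^1$, $\alpha^0$, respectively. All five properties now hold by construction. $\square$

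The next lemma will allow us to recognize edges and marked pairs by their weights.

\begin{lemma}\label{lem separation}
There is a non-empty finite set of functions $\chi$ from the vertices of $\Gamma$ to $\{0,1,2\}$ with the following property. For $v\neq v'$, the pair $(v,v')$ is an edge or a marked pair if and only if $\chi(v)-\chi(v')\in\{0,1\}$ for all $\chi$.
\end{lemma}

\noindent{\it Proof.} We take one function for each pair $(v,v')$, $v\neq v'$, that is neither an edge nor marked. If there is no directed path from $v$ to $v'$, let $\chi$ be the indicator function of the set of vertices from which $v'$ can be reached, including $v'$. Otherwise $\lev v=2$ and $\lev v'=0$, and we put $\chi(v)=2$, $\chi(v')=0$ and $\chi=1$ elsewhere. In both cases the difference of the values of $\chi$ is $0$ or $1$ on every edge and every marked pair, while on $(v,v')$ it is $-1$ or $2$. $\square$

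\section{Construction of the vector field $Q$}\label{sec construction}

We apply Section \ref{sec Q} to $M\subset\mathbb{CP}^N$. The set $\Lambda$ will consist of light and heavy generators.

\subsection{Light generators}

The {\it light} generators are the vertices of $\Gamma$ and the {\it labels}. The labels are $\zeta_1$, $\zeta_2$, and two generators $\xi_\chi,\xi'_\chi$ for each function $\chi$ of Lemma \ref{lem separation}. To a vertex $v$ we assign the formal commutative product
$$
m_v=\prod_{i\leq\lev v}\zeta_i\cdot\prod_\chi(\xi_\chi\xi'_\chi)^{\chi(v)}.
$$
For an edge or a marked pair $(v,v')$ the quotient $m_{vv'}=m_v/m_{v'}$ is square-free. We regard it as a monomial, with $\zeta_2$ written before $\zeta_1$. It is odd for an edge and even for a marked pair. For a path $\alpha\to\beta\to\gamma$ we have, in the Grassmann algebra,
\begin{equation}\label{eq mm}
m_{\alpha\beta}m_{\beta\gamma}=\begin{cases}m_{\alpha\gamma},&\text{if $(\alpha,\gamma)$ is marked},\\ 0,&\text{otherwise}.\end{cases}
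\end{equation}
Indeed, in the second case some $\chi$ drops by $1$ along both edges, so both factors contain $\xi_\chi$.

Let $f$, the weights of the labels and one more number $a_0$ be distinct positive powers of a large integer $R>C$. We put
\begin{equation}\label{eq a(v)}
a(v)=a_0+f\lev v+a(m_v)+\cl v .
\end{equation}
Only monomials with exponent of $u$ at most $4$ occur in $\mathcal D$. Such a monomial is called {\it light} if it involves only $u$, the $\theta_j$ and light generators. Its weight is a combination of $1$, $f$, $a_0$ and the weights of the labels, with coefficients bounded independently of $R$. So for large $R$ the following holds.

$(*)$ {\it If the weights of two light monomials differ by at most $C$, then they have the same coefficients at $f$, at $a_0$ and at the weight of each label.}

We fix such an $R$, and an integer $\Sigma$ that exceeds the weight of every light monomial by more than $C$.

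Next we introduce even monomials $\ell_0,\ldots,\ell_r$. We put $\ell_0=\zeta_2\zeta_1$. The others are the products $g\zeta_1$, where $g$ runs over all $\xi_\chi$, all $\xi'_\chi$ and $v_0,v_1,v_2$, together with $\xi_\chi\xi'_\chi$ for one fixed $\chi$. Note that
\begin{equation}\label{eq r}
r=\#\{\text{labels}\}+2 .
\end{equation}

\begin{lemma}\label{lem isolated}
Let $\ell$ be one of $1,\zeta_1,\ell_0,\ldots,\ell_r$. A light monomial whose weight is within $C$ of $f+a(\ell)$ equals $\pm u\ell$ or $\pm\theta_j\ell$.
\end{lemma}

\noindent{\it Proof.} If $\ell$ contains no vertex, this is immediate from $(*)$. Let $\ell=v\zeta_1$ with $v\in\{v_0,v_1,v_2\}$. By $(*)$ the monomial contains exactly one vertex $v'$, and $\chi(v)-\chi(v')\in\{0,1\}$ for all $\chi$. Since $v$ has no outgoing edges, Lemma \ref{lem separation} gives $v'=v$. Now apply $(*)$ again. $\square$

\subsection{Heavy generators}

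Choose an integer $n$ such that $h:=n\,a(\ell_0)\geq100\,\Sigma^2$. The {\it heavy} generators are $\omega$, $\eta$ and the vertices of a second graph $\Delta$. We put
$$
a(\omega)=h+a(\zeta_2),\qquad a(\eta)=6h-f-a(\ell_0),\qquad\Omega=\omega\zeta_1 .
$$
Each edge $(y,y')$ of $\Delta$ will carry a {\it letter} $\ell\in\{1,\ell_0,\ldots,\ell_r,\Omega\}$, and we require
\begin{equation}\label{eq rise}
a(y)-a(y')=f+a(\eta)+a(\ell).
\end{equation}
We call this number the {\it rise} of the edge. It is $6h$ for $\ell_0$ and $7h$ for $\Omega$, and it is within $\Sigma$ of $6h$ for the other letters.

A {\it loop} consists of two directed paths with common ends and no other common vertices. It is described by two words, read from the bottom to the top. We use the following $r+2$ loops, where exponents denote repetition of a letter:
$$
\begin{array}{lll}
({\rm I}_i),\ 1\leq i\leq r:\quad&\Omega^2\,\ell_i^{a(\ell_0)}\,1^{a(\ell_i)}\,\ell_0^2\quad&\text{and}\quad\ell_0^2\,\ell_0^{a(\ell_i)}\,1^{a(\ell_0)}\,\Omega^2;\\[3pt]
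({\rm II}):&\Omega^2\,\ell_0^{n}\,\ell_0^3&\text{and}\quad\ell_0^2\,1^{n}\,\Omega^3;\\[3pt]
({\rm III}):&\Omega^6&\text{and}\quad\ell_0^7 .
\end{array}
$$
In each loop the two paths have the same total rise.

The graph $\Delta$ begins with an edge $(y_1,y_0)$ with letter $\ell_0$. The loops are stacked on $y_1$, the top of each being the bottom of the next. Let $y_*$ be the top of the last loop. Define $a(y_0)$ as the sum of the rises of all loops minus $f$. Then (\ref{eq rise}) determines the weights of all vertices, and
\begin{equation}\label{eq top}
a(y_*)=f+a(y_0)+a(y_1),\qquad a(y_0)>40h .
\end{equation}

\begin{lemma}\label{lem ladder}
Let $y,y'$ be vertices of $\Delta$ and let $\mu$ be a monomial containing no vertex of $\Delta$. If $\mu y'\partial_y$ is resonant, then either $y=y'$ and $\mu=1$, or $(y,y')$ is an edge with letter $\ell$ and $\mu$ is $\pm u\eta\ell$ or $\pm\theta_j\eta\ell$.
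\end{lemma}

\noindent{\it Proof.} The monomial $\mu$ is a light monomial times $1$, $\omega$, $\eta$ or $\omega\eta$. So $|a(y)-a(y')|$ is within $h/10$ of $0$, $h$, $6h$ or $7h$, respectively. It cannot be exactly $h$, since in that case $\mu$ would contain $\omega$, and $a(\omega)>h+C$. If $y=y'$, then $\mu=1$. If the two vertices are adjacent, then $y$ is the upper one, and the claim follows from (\ref{eq rise}) and Lemma \ref{lem isolated}. If they are joined by a longer directed path, then their weights differ by more than $11h$.

It remains to exclude two inner vertices on different sides of one loop. In loop (III) their weights differ by $|7k-6l|\,h$, where $1\leq k\leq5$ and $1\leq l\leq6$. The integer $|7k-6l|$ is never $0$, $6$ or $7$, and the value $1$ was excluded above.

In the other loops both paths have the same length $q$. Let $A_k$ and $B_k$, $1\leq k\leq q-1$, be the weights of the inner vertices of the first and of the second path. Then $A_k-B_k=h$ exactly for $k=1$ and $k=q-1$. The following statements hold up to an error less than $h/10$.
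\begin{itemize}
\item For $2\leq k\leq q-2$ we have $A_k-B_k\in[2h,3h]$.
\item For $1\leq k\leq q-2$ we have $A_{k+1}-B_k\geq8h$. For $k=1$ this holds because the second letter of the first word is $\Omega$, and for $k\geq2$ it follows from the previous line.
\item For $1\leq k\leq q-2$ we have $B_{k+1}-A_k\in[3h,5h]$. Indeed, we subtract $A_k-B_k\in[h,3h]$ from a rise $6h$, or $A_k-B_k\in[2h,3h]$ from a rise $7h$.
\end{itemize}
If the indices differ by two or more, the difference of the weights is thus at least $9h$, up to the same error. None of these differences is allowed. $\square$

\subsection{Resonant fields}

We define {\it edge fields} $e$ and {\it pair fields} $\rho$ by
$$
e=m_{vv'}v'\partial_v,\qquad e=\eta\ell\,y'\partial_y,\qquad e_*=y_0y_1\partial_{y_*};\qquad\quad\rho=m_{\alpha\gamma}\gamma\,\partial_\alpha .
$$
Here $(v,v')$ is an edge of $\Gamma$, $(y,y')$ is an edge of $\Delta$ with letter $\ell$, and $(\alpha,\gamma)$ is a marked pair. The edge fields of the second and third kind are called {\it heavy}, and we put $\delta=0$ for them. The pair field of the $j$-th special pair is denoted by $\rho_j$.

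\begin{proposition}\label{prop resonant}
Up to sign, the resonant fields are the following, with twists given in brackets:
$$
\begin{array}{ll}
\mathcal D^{-1}:&\theta_j\partial_u\ [-3];\\[2pt]
\mathcal D^0:&\partial_{z_i},\ u\partial_u,\ g\partial_g,\ \theta_j\partial_{\theta_l}\ [0],\qquad\theta_je\ [\delta-3],\qquad\theta_j\theta_l\rho\ [\delta-6];\\[2pt]
\mathcal D^1:&u\partial_{\theta_j}\ [3],\qquad ue\ [\delta],\qquad u\theta_j\rho\ [\delta-3];\\[2pt]
\mathcal D^2:&u^2\rho\ [\delta].
\end{array}
$$
All of them have weight in $[-3,0]$.
\end{proposition}

\noindent{\it Proof.} By (\ref{eq a(v)}), (\ref{eq rise}) and (\ref{eq top}) the listed fields have weight $0$ or $-\delta$, and the stated twists. Conversely, let $\mu\partial_w$ be resonant.

If $w$ is not heavy, then $\mu$ is light and we apply $(*)$. For $w=z_i$ we get $\mu=1$. For $w=u$ or $w=\theta_l$ we get $\mu=u$ or $\mu=\theta_j$. For a label $w$ we get $\mu=w$. For a vertex $w=v$ of $\Gamma$, the monomial $\mu$ consists of one vertex $v'$, the labels of $m_v/m_{v'}$, and $\lev v-\lev v'$ factors $u$ or $\theta_j$. In particular $m_v/m_{v'}$ is square-free. By Lemma \ref{lem separation}, either $v'=v$, or $(v,v')$ is an edge or a marked pair.

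If $w=\omega$ or $w=\eta$, comparison of sizes shows that $\mu$ is $w$ times a light monomial, which must be $1$.

Let $w$ be a vertex of $\Delta$. Since $a(w)>40h$, the monomial $\mu$ contains a vertex of $\Delta$. If it contains exactly one, we apply Lemma \ref{lem ladder}. Suppose that it contains at least two. The lightest product of two vertices is $y_0y_1$, of weight $a(y_*)-f$, and all other such products are heavier by more than $5h$. All vertices other than $y_*$ are lighter than $y_*$ by more than $5h$. Hence $w=y_*$, and $\mu$ is $y_0y_1$ times $u$ or $\theta_j$. $\square$

\subsection{The family of supermanifolds}

The resonant fields of non-negative twist in $\mathcal D^1$ combine to
\begin{equation}\label{eq general Q}
\mathbf Q=u\sum_js_j\partial_{\theta_j}+\sum_ec_e\,ue+\sum_{j,l}\kappa_{jl}\,u\theta_l\rho_j .
\end{equation}
The field $\mathbf Q$ annihilates $\eta$ and all letters. The heavy edge fields do not contribute to $\mathbf Q^2$, because $\eta^2=0$, $y_0^2=0$ and no edge ends in $y_*$. By (\ref{eq mm}), the equation $\mathbf Q^2=0$ is therefore equivalent to
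\begin{equation}\label{eq MC}
P_{\alpha\gamma}=0\ \text{ for ordinary pairs},\qquad P_{\alpha\gamma}=\sum_l\kappa_{jl}s_l\ \text{ for the $j$-th special pair}.
\end{equation}

Put $x''=x'=x$ in Proposition \ref{prop graph}. For each edge $e$ of $\Gamma$ we get a section $c_e$ of $L^{\delta(e)}$ on $Y$, where $L$ now denotes the hyperplane bundle of $Y$. Put $c_e=1$ for the heavy edge fields, $s_j=x_j^3$, and let $\kappa$ be minus the identity matrix. Then (\ref{eq MC}) holds, and (\ref{eq general Q}) is a globally defined field $Q$ over $Y$, admissible on $M$. The first paragraph of the proof of Lemma \ref{lem resolution} applies over $Y$ without change. So the kernel of $Q$ is the structure sheaf of a family of supermanifolds $\mathcal Y\to S$ with underlying family $Y\to S$. From now on $\mathcal M$ denotes its fiber over $o$.

\section{1st cohomology group with values in $\mathcal T$}

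\subsection{Reduction to fields of non-negative twist}

Let $\mathcal C=(\mathcal C^0\to\mathcal C^1\to\mathcal C^2)$ be spanned by the resonant fields of non-negative twist. It is a subcomplex of $\mathcal D_{\rm res}$, since all terms of $Q$ have non-negative twist. By Proposition \ref{prop resonant}, the sheaf $\mathcal C^0$ is spanned by $\partial_{z_i}$, $u\partial_u$, $g\partial_g$ and $\theta_j\partial_{\theta_l}$. The sheaf $\mathcal C^1$ consists of the fields (\ref{eq general Q}), and $\mathcal C^2$ is spanned by the fields $u^2\rho$. Moreover $[\mathcal C^0,\mathcal C^i]\subset\mathcal C^i$ and $[\mathcal C^1,\mathcal C^1]\subset\mathcal C^2$.

\begin{proposition}\label{prop comparison}
The map $\mathbb H^i(M,\mathcal C)\to H^i(M,\mathcal T)$ is bijective for $i=1$ and injective for $i=2$.
\end{proposition}

\noindent{\it Proof.} By Lemmas \ref{lem resolution} and \ref{lem far} we may replace $H^i(M,\mathcal T)$ by $\mathbb H^i(M,\mathcal D_{\rm res})$. Let $\mathcal B\subset\mathcal D_{\rm res}$ be the subcomplex spanned by all resonant fields except $\theta_j\partial_u$ and $\theta_je_*$, $0\leq j\leq N$. By (\ref{eq d(b)}), the component of $d(\theta_j\partial_u)$ in the span of the fields $\theta_le_*$ is $\theta_je_*$. Hence $\mathcal D_{\rm res}/\mathcal B$ is acyclic.

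The complex $\mathcal B/\mathcal C$ is concentrated in non-negative degrees, and its terms are sums of negative powers of $L$. Since $\dim M\geq2$, Kodaira's vanishing theorem gives $\mathbb H^0(M,\mathcal B/\mathcal C)=\mathbb H^1(M,\mathcal B/\mathcal C)=\{0\}$. The long exact sequence completes the proof. $\square$

\subsection{Solutions of the equation $\mathbf Q^2=0$}

Consider (\ref{eq MC}) as a system of equations for numbers $s_j,c_e,\kappa_{jl}$. The group
$$
G=\GL_{N+1}(\mathbb C)\times(\mathbb C^*)^\Lambda\times\mathbb C^*
$$
acts on its solutions by linear changes of the $\theta_j$ and by rescaling the generators $g\in\Lambda$ and $u$.

Suppose that $c_e\neq0$ for all normalizing edges. By Proposition \ref{prop graph}(2) there is a unique rescaling of the vertices of $\Gamma$ that fixes one chosen vertex in each class and makes these $c_e$ equal to $1$. It yields a solution of (\ref{eq system}). Let $W$ be the open subscheme of the solution scheme of (\ref{eq MC}) on which $\kappa$ is invertible, $c_e\neq0$ for all normalizing and heavy $e$, and this solution of (\ref{eq system}) lies in $Z$. We obtain a morphism $\pi:W\to Z\to Y$.

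\begin{proposition}\label{prop W}
The morphism $\pi$ is smooth and $G$-invariant. At each point of $W$ the action identifies $\Lie G$ with the tangent space to the fiber of $\pi$.
\end{proposition}

\noindent{\it Proof.} {\bf Step 1. The scheme $W$.} The equations of the special pairs determine the $s_j$, and the heavy coefficients occur in no equation. Hence
$$
W\simeq\GL_{N+1}(\mathbb C)\times(\mathbb C^*)^{k}\times Z,
$$
where $k$ is the number of normalizing edges plus the number of heavy edge fields. So $\pi$ is smooth. Since $m_{vv'}=m_v/m_{v'}$, a rescaling of $u$ or of a label acts on the coefficients of the edges of $\Gamma$ as a rescaling of vertices does. Thus $G$ changes the point of $Z$ only by rescaling the four classes. This fixes $t$ and multiplies $x,x',x''$ by scalars, so $\pi$ is invariant.

Write $|\Gamma|$ and $|\Delta|$ for the numbers of vertices. There are $|\Gamma|-4$ normalizing edges. The graph $\Delta$ is connected and has $r+2$ independent cycles, so, counting $e_*$, there are $|\Delta|+r+2$ heavy edge fields. The fibers of $\pi$ therefore have dimension
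$$
(N+1)^2+(|\Gamma|-4)+(|\Delta|+r+2)+3 .
$$
By (\ref{eq r}) this equals $(N+1)^2+(|\Gamma|+|\Delta|+\#\{\text{labels}\}+2)+1=\dim G$. It remains to show that the stabilizers in $\Lie G$ are zero.

{\bf Step 2. The stabilizer.} Take an element of a stabilizer. Let $\lambda(u)$ and $\lambda(g)$ be its diagonal components, and extend $\lambda$ additively to products. For an edge $(v,v')$ of $\Gamma$ with non-zero coefficient, the number $\lambda(v)-\lambda(u)\lev v-\lambda(m_v)$ is the same for $v$ and $v'$. Such edges connect all vertices, by Proposition \ref{prop graph}(2), (4) and because $x,x',x''\neq0$. So for some $\lambda_0$ and all $v$ we have
\begin{equation}\label{eq lambda}
\lambda(v)=\lambda_0+\lambda(u)\lev v+\lambda(m_v).
\end{equation}
Along an edge of $\Delta$ with letter $\ell$ the function $\lambda$ rises by $\lambda(u)+\lambda(\eta)+\lambda(\ell)$. The loop $({\rm I}_i)$ gives $a(\ell_0)\lambda(\ell_i)=a(\ell_i)\lambda(\ell_0)$. So there is a number $\tau$ with $\lambda(\ell_i)=\tau a(\ell_i)$ for all $i$. Using $\xi_\chi\zeta_1$, $\xi'_\chi\zeta_1$ and $\xi_\chi\xi'_\chi$ we get $\lambda(\zeta_1)=\tau a(\zeta_1)$. Consequently $\lambda=\tau a$ on all labels and on $v_0,v_1,v_2$. By (\ref{eq lambda}) and (\ref{eq a(v)}),
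$$
\tau\big(a(v_1)-a(v_0)\big)=\tau\big(a(m_{v_1})-a(m_{v_0})\big)=\tau\big(a(v_1)-a(v_0)-1\big).
$$
Hence $\tau=0$. Now (\ref{eq lambda}) for $v_0$ and $v_2$ gives $\lambda_0=\lambda(u)=0$, and $\lambda$ vanishes on all light generators.

The loop (II) then gives $\lambda(\omega)=0$, and the loop (III) gives $\lambda(\eta)=0$. So $\lambda$ is constant on $\Delta$. The field $e_*$ gives $\lambda(y_*)=\lambda(y_0)+\lambda(y_1)$, so this constant is $0$. Finally, the component in $\mathfrak{gl}_{N+1}(\mathbb C)$ vanishes because $\kappa$ is invertible. $\square$

\subsection{The Kodaira--Spencer map}

\begin{theorem}\label{thm KS}
The Kodaira--Spencer map $T_oS\to H^1(M,\mathcal T)$ of the family $\mathcal Y$ is bijective. In particular $H^1(M,\mathcal T)$ has no odd part.
\end{theorem}

\noindent{\it Proof.} In a local trivialization of $L$ the coefficients of $Q$ form a local section $\sigma$ of $\pi$. The map $d:\mathcal C^1\to\mathcal C^2$ is the linearization of (\ref{eq MC}). So its kernel at a point $z\in M$ is the Zariski tangent space $T_{\sigma(z)}W$. These spaces have constant dimension, since $p\circ\pi$ is smooth.

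Locally $\mathcal C^0=\Theta\oplus(\Lie G\otimes\mathcal F)$. Up to sign, $d$ acts on the first summand as the differential of $\sigma$ and on the second as the infinitesimal action. By Proposition \ref{prop W} it maps $\mathcal C^0$ isomorphically onto the bundle of tangent spaces to the fiber of $p\circ\pi$. Hence $\mathcal H^0(\mathcal C)=0$, and the differential of $p\circ\pi$ gives $\mathcal H^1(\mathcal C)\simeq T_oS\otimes\mathcal F$. This isomorphism is global because $\pi$ is $G$-invariant. Therefore $\mathbb H^1(M,\mathcal C)\simeq T_oS$, and by Proposition \ref{prop comparison} we get an isomorphism $T_oS\to H^1(M,\mathcal T)$.

Let us check that it is the Kodaira--Spencer map. Restrict the construction to a tangent vector $\Spec\mathbb C[\varepsilon]\to S$. On a fine Stein covering $\{U_i\}$ of $M$ we get gluing maps $1+\varepsilon D_{ij}$ with $D_{ij}\in\mathcal C^0$, and fields $Q+\varepsilon\dot Q_i$ with $\dot Q_i\in\mathcal C^1$. They form a $1$-cocycle of $\mathcal C$, whose image in $T_oS$ is the given vector. Write $\dot Q_i=dD_i$ with $D_i\in\mathcal D^0$. Conjugation by $1+\varepsilon D_i$ turns the local fields into $Q$ and changes the cocycle by a coboundary in $\mathcal D$. The new gluing maps commute with $Q$, and their restrictions to $\mathcal O$ form the Kodaira--Spencer cocycle. $\square$

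\section{Kuranishi space of $\mathcal M$}\label{sec Kuranishi}

\begin{lemma}\label{lem lifting}
Let $A'\to A$ be a surjection of local Artin $\mathbb C$-algebras with one-dimensional kernel $\mathbb C\varepsilon$, and let $\varphi:\Spec A\to(S,o)$ be a morphism. If the deformation $\varphi^*\mathcal Y$ extends to $A'$, then $\varphi$ extends to $A'$.
\end{lemma}

\noindent{\it Proof.} Pull back the pair $(\mathcal R,Q)$ from $Y$ by $\varphi$. On a fine Stein covering it is given by gluing maps $\psi_{ij}\in\exp(\mathcal C^0\otimes\mathfrak m_A)$ and by fields $Q_i\in Q+\mathcal C^1\otimes\mathfrak m_A$. Choose lifts $\psi'_{ij}$ and $Q'_i$ of the same form over $A'$. The three defects
$$
\psi'_{ij}\psi'_{jk}\psi'_{ki}-1,\qquad Q'_i-\psi'_{ij}Q'_j\psi'_{ji},\qquad(Q'_i)^2
$$
are, up to signs, $\varepsilon$ times the components of a $2$-cocycle of $\mathcal C$. Changing the lifts by $\varepsilon$ times a $1$-cochain of $\mathcal C$, or of $\mathcal D$, changes this cocycle by the coboundary of that cochain.

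Since $\mathcal D$ is exact in degrees $1$ and $2$, a change within $\mathcal D$ removes the third defect and then the second. After this change the kernels of the $Q'_i$ are local extensions of $\varphi^*\mathcal Y$, and the $\psi'_{ij}$ identify them on overlaps. The first defect, restricted to $\mathcal O$, is then the usual obstruction cocycle. So the image of our class in $H^2(M,\mathcal T)$ is zero. By Proposition \ref{prop comparison} the class is zero in $\mathbb H^2(M,\mathcal C)$.

We can therefore choose lifts within $\mathcal C$ that have no defects. Then the $\psi'_{ij}$ define a deformation $M'$ of $M$ over $A'$. The coefficients of the $Q'_i$ define local morphisms $M'\to W$, which differ on overlaps by the action of $G$. Their compositions with $p\circ\pi$ glue to a morphism $M'\to S$. As $S$ is affine and the algebra of global functions on $M'$ is $A'$, this morphism factors through $\Spec A'$. It extends $\varphi$. $\square$

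We can now prove the realization theorem.

\begin{theorem}\label{thm Kuranishi}
Let $Y\to S$ be a smooth projective morphism of schemes of finite type over $\Qbar$. Let $o\in S(\mathbb C)$ be a point whose fiber $M$ is connected and of dimension at least two. Then over a neighborhood of $o$ there is a family of supermanifolds $\mathcal Y$, with underlying family $Y$, that is the Kuranishi family of its fiber $\mathcal M$ over $o$. In particular $H^1(M,\mathcal T)\simeq T_oS$.
\end{theorem}

\noindent{\it Proof.} Take the family of Section \ref{sec construction}. In the situation of Lemma \ref{lem lifting}, let $\mathcal M'$ be an extension of $\varphi^*\mathcal Y$ and let $\varphi'$ be an extension of $\varphi$. Then $\mathcal M'$ and $\varphi'^*\mathcal Y$ differ by a class in $H^1(M,\mathcal T_{\bar0})$. By Theorem \ref{thm KS} we can remove this class by adding a tangent vector to $\varphi'$. Thus $\mathcal Y$ is formally versal over ordinary Artin algebras, and its Kodaira--Spencer map is bijective.

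The Kuranishi space of Theorem \ref{thm Vaintrob} is an ordinary germ, because $H^1(M,\mathcal T)$ is even. By the uniqueness of formal semiuniversal deformations \cite{Schl}, the classifying map from $(S,o)$ to this germ induces an isomorphism of completed local rings. Hence it is an isomorphism of germs. $\square$

Applying the theorem to a constant family, we get the following.

\begin{corollary}
Let $M$ be a connected projective manifold of dimension at least two defined over a number field. Then every germ of a scheme of finite type over $\Qbar$ is isomorphic to the Kuranishi space of a supermanifold with reduction $M$. In particular $M$ is the reduction of a rigid supermanifold with $H^1(M,\mathcal T)\neq\{0\}$.
\end{corollary}

For the last statement take $S=\Spec\Qbar[t]/(t^2)$.

\section{Rigid supermanifolds and fields of definition}

For a projective manifold $M$ denote by $\td M$ the least transcendence degree over $\mathbb Q$ of a subfield of $\mathbb C$ over which $M$ has a model. The lower bounds in this section adapt the standard spreading argument, compare \cite{Buium,Peters}.

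\begin{lemma}\label{lem spread}
Let $\mathcal M$ be a supermanifold with projective reduction $M$. Then $\mathcal M$ is the fiber over a point $o\in S(\mathbb C)$ of an algebraic family of supermanifolds defined over $\Qbar$. Here $S$ is a smooth affine variety, the underlying family $Y\to S$ is projective, and $o$ lies on no proper closed subvariety of $S$ defined over $\Qbar$.
\end{lemma}

\noindent{\it Proof.} By \cite{Green}, $\mathcal M$ is obtained from $\gr\mathcal M=(M,\bigwedge\mathcal E)$ by a $1$-cocycle with values in the sheaf of automorphisms that induce the identity on the associated graded sheaf. This sheaf of groups has a finite central series whose quotients are the locally free sheaves $(\mathcal T_{\gr\mathcal M})_{2p}$, $p\geq1$. By GAGA the sheaf $\mathcal E$ is algebraic, and these quotients have the same algebraic and holomorphic \v Cech cohomology on a finite affine covering.

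Suppose that the cocycle is algebraic modulo some term of the series. The obstruction to lifting it algebraically by one more step lies in $H^2$ of the next quotient. It vanishes, because a holomorphic lift exists. The two lifts differ by a class in $H^1$ of this quotient, which has an algebraic representative. By induction the cocycle is equivalent to an algebraic one.

Now $M$, $\mathcal E$ and the cocycle are defined over a finitely generated $\Qbar$-subalgebra of $\mathbb C$. We take for $S$ a suitable affine open subset of its spectrum, and for $o$ the point given by the inclusion into $\mathbb C$. $\square$

\begin{theorem}\label{thm td}
Let $M$ be a connected projective manifold with $\dim M\geq2$. Then
$$
\min_{\mathcal M_0=M}\dim H^1(M,\mathcal T_{\mathcal M})=\td M .
$$
\end{theorem}

\noindent{\it Proof.} The manifold $M$ is a fiber of a smooth projective family over a smooth $\Qbar$-variety of dimension $\td M$. So the value $\td M$ is attained, by Theorem \ref{thm Kuranishi}.

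Conversely, let $\mathcal M$ be any supermanifold with reduction $M$, and take the family of Lemma \ref{lem spread}. Let $k$ be the rank at $o$ of the Kodaira--Spencer map of $Y\to S$. This map factors through $H^1(M,\mathcal T)$, so $k\leq\dim H^1(M,\mathcal T)$. Since $o$ is generic, we may shrink $S$ over $\Qbar$ so that the Kodaira--Spencer map is a map of vector bundles of constant rank $k$. We may also assume that there are \'etale coordinates $t_1,\ldots,t_m$ on $S$, defined over $\Qbar$, and vector fields $X_{k+1},\ldots,X_m$ in the kernel of this map with $X_i(t_j)=\delta_{ij}$ for $i,j>k$.

These fields lift to $Y$, so their local flows preserve the isomorphism class of the fiber. Following them one after another, we move $o$ to a point $o'$ at which $t_{k+1},\ldots,t_m$ are algebraic numbers. The fiber over $o'$ is isomorphic to $M$ and is defined over a field of transcendence degree at most $k$. $\square$

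We come to the main result.

\begin{theorem}\label{thm rigid}
For a connected projective manifold $M$ the following conditions are equivalent.
\begin{enumerate}
\item There is a supermanifold with reduction $M$ and $H^1(M,\mathcal T)=\{0\}$.
\item There is a rigid supermanifold with reduction $M$.
\item The manifold $M$ is defined over a number field and is not a curve of positive genus.
\end{enumerate}
\end{theorem}

\noindent{\it Proof.} Assume (3). If $M$ is a point or $\mathbb{CP}^1$, take $\mathcal M=M$. Otherwise apply Theorem \ref{thm Kuranishi} with $S$ a point. This gives (1), and (1) implies (2) by Theorem \ref{thm Vaintrob}.

Assume (2), and include a rigid $\mathcal M$ in the family of Lemma \ref{lem spread}. The points defined over $\Qbar$ are dense in $S(\mathbb C)$, and all fibers near $o$ are isomorphic to $\mathcal M$. Hence $M$ is defined over a number field.

Suppose that $M$ is a curve of positive genus. Take a chart $(z,\xi)$ on $\mathcal M$ centered at a point where some holomorphic quadratic differential does not vanish. Cut out a disc and glue it back by $(z,\xi)\mapsto(z+t/z,\xi)$ for small $t$. The underlying family of this deformation is a Schiffer variation. Its Kodaira--Spencer class is non-zero, since it pairs non-trivially with that differential. So the underlying curves are not all isomorphic to $M$, and $\mathcal M$ is not rigid. $\square$

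In general the supermanifold in condition (1) cannot be split. For example, let $M$ be a product of two curves of genus at least two, and let $\mathcal M=(M,\bigwedge\mathcal E)$. If $\mathcal E=0$, then $H^1(M,\mathcal T)=H^1(M,\Theta)\neq\{0\}$. If $\mathcal E\neq0$, then (\ref{eq T_p}) and $H^0(M,\Theta)=\{0\}$ show that $H^1(M,\mathcal T_0)$ contains $H^1(M,\mathcal E^*\otimes\mathcal E)\supset H^1(M,\mathcal F)\neq\{0\}$.

\end{document}
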